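\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ol}[1]{\overline{#1}}
\def\gr{\operatorname{\sf gr}}
\def\fdim{\operatorname{\sf fdim}}
\def\qgr{\operatorname{\sf qgr}}

\begin{document}

\title[The ordered Grothendieck group of a non-noetherian $\PP^1$]
{A short computation of the ordered Grothendieck group of non-commutative non-noetherian analogues of $\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a regular graded algebra of global dimension two with at least three generators, the greatest common divisor of whose degrees is 1. Let $1/f(t)$ be its Hilbert series and $\theta$ the least positive root of $f$. Sisodia and Smith proved that $K_0(\qgr(A))$ is $\bZ[t^{\pm1}]/(f)$, and that a non-zero element is the class of an object exactly when its value at $\theta$ is positive. We give a short elementary proof. The condition is necessary because removing the roots $\theta^{\pm 1}$ from $f$ leaves a polynomial with non-negative coefficients. It is sufficient because $K_0$ has a basis, consisting of classes of modules, in which the degree shift is a primitive matrix. The proof uses no complex analysis and no information about the other roots of $f$.
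\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field and $A$ a regular graded $k$-algebra of global dimension two. Work of Piontkovski \cite{piont} and Minamoto \cite{M} shows that the quotient category $\qgr(A)$, defined below, has much in common with the category of coherent sheaves on $\PP^1$, although $A$ is not noetherian once it needs three generators.

Sisodia and Smith \cite{SS} determined $K_0(\qgr(A))$ as an ordered abelian group. The group itself comes from a standard argument, as in \cite[\S2]{mosmi}; the difficulty is to decide which of its elements are classes of objects. This paper gives a simpler proof of their theorem. The two proofs are compared in \S\ref{ssect.compare}.

\subsection{Regular algebras}
\label{ssect.regular}
A connected graded algebra $A$ of global dimension two is {\sf regular} if $\Ext^j_A(k,A)$ is one-dimensional for $j=2$ and zero otherwise. We use the same background facts about these algebras as \cite{SS} does.
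\begin{enumerate}
\item
(Zhang \cite{zh}.) $A\cong k\langle x_1,\ldots,x_g\rangle/(b)$ where $g\ge2$, the relation $b$ is homogeneous of degree $d$, and the degrees $d_i:=\deg(x_i)$ satisfy
$$
1\le d_1\le\cdots\le d_g \qquad\text{and}\qquad d_i+d_{g+1-i}=d .
$$
The minimal resolution of $k$ has the form
$$
0\to A(-d)\to\bigoplus_{i=1}^g A(-d_i)\to A\to k\to0 .
$$
\item
(Zhang \cite[Theorem 0.2]{zh}.) $A$ is a domain.
\item
(Piontkovski \cite[Theorem 4.3]{piont}.) $A$ is graded coherent.
\end{enumerate}
Here, as usual, $M(j)_n=M_{n+j}$.

\subsection{}
By (3), the finitely presented graded left $A$-modules form an abelian category $\gr(A)$, and each has a finite resolution by finitely generated graded free modules. The finite dimensional modules form a Serre subcategory $\fdim(A)$. We write
$$
\pi^*:\gr(A)\to\qgr(A):=\gr(A)/\fdim(A)
$$
for the quotient functor. The {\sf positive cone} of $K_0(\qgr(A))$ is the set of classes $[\pi^*M]$ with $M\in\gr(A)$.

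\subsection{}
Let $H_M(t):=\sum_n\dim_k(M_n)t^n$. The resolution of $k$ gives $H_A=1/f$, where
\begin{equation}
\label{defn.f}
f(t):=1-\sum_{i=1}^g t^{d_i}+t^d .
\end{equation}
For $M\in\gr(A)$ put $q_M(t):=f(t)H_M(t)$. This is additive on exact sequences and $q_{M(-j)}=t^jq_M$. Since $q_A=1$, a finite free resolution of $M$ shows that $q_M\in\bZ[t^{\pm1}]$.

\subsection{The main result and remarks}
Suppose $g\ge3$. Then $f(0)=1$ and $f(1)=2-g<0$, so the least positive root $\theta$ of $f$ lies in $(0,1)$. Since $t^df(t^{-1})=f(t)$, the number $\theta^{-1}$ is also a root. Define
$$
R:=\frac{\bZ[t^{\pm1}]}{(f)}
\qquad\text{and}\qquad
R_{\ge0}:=\{p\in R \mid p(\theta)>0\}\cup\{0\}.
$$
As $f$ is monic with constant term 1, $R=\bZ[t]/(f)$, and this is a free abelian group with basis $1,t,\ldots,t^{d-1}$.

\begin{thm}[{Sisodia--Smith \cite[Theorem 1.1]{SS}}]
\label{thm.main}
Suppose that $g\ge3$ and $\gcd\{d_1,\ldots,d_g\}=1$. The rule $[\pi^*M]\mapsto\ol{q_M}$ is an isomorphism of ordered abelian groups
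$$
K_0(\qgr(A))\longrightarrow (R,R_{\ge0}).
$$
When $f$ is irreducible, $[\pi^*M]\mapsto q_M(\theta)$ is an isomorphism of ordered abelian groups onto $\bZ[\theta]\subset\bR$. The shift $\cM\mapsto\cM(1)$ acts as $t^{-1}$ on $R$, and as $\theta^{-1}$ on $\bZ[\theta]$.
\end{thm}

\subsubsection{}
The hypothesis $g\ge3$ is a standing assumption in \cite{SS}, and the statement about the order needs it. If $g=2$, then $f=(1-t^{d_1})(1-t^{d_2})$, and the non-zero class $1-t^{d_2}$ of $A/Ax_2$ vanishes at $\theta=1$. From here on the hypotheses of the theorem are in force.

\subsection{}
A real matrix or vector is {\sf positive} if all its entries are $>0$. A square matrix with non-negative entries is {\sf primitive} if one of its powers is positive. The main new point is the following observation.

\begin{prop}
\label{prop.basis}
Let $u:=1-t^{d_g}$. The set
$$
E:=\{1,\,t,\,\ldots,\,t^{d_g-1}\}\;\cup\;\{u,\,tu,\,\ldots,\,t^{d_1-1}u\}
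$$
is a $\bZ$-basis of $R$, and the matrix $T$ of multiplication by $t^{-1}$ in this basis is primitive.
\end{prop}

We deduce the theorem from this in \S\ref{sect.thm}, and prove the proposition in \S\ref{sect.prop}.

\subsection{Relation to earlier work}
\label{ssect.compare}
The proof in \cite{SS} rests on the fact that $\theta^{-1}$ is the only root of $f$ of largest modulus. This is obtained by building a directed graph on $d_1+\cdots+d_g$ vertices, finding its characteristic polynomial by counting disjoint unions of cycles, and applying the Perron--Frobenius theorem. (There is a second, trigonometric, proof for $g\ge4$.) The fact is then converted into asymptotics for $\dim_k(A_n)$. Pringsheim's theorem deals with the case $q_M(\theta)=0$, and a calculation with truncated power series produces modules with prescribed classes.

All of these steps are avoided here. Our matrix acts on $K_0$ itself, so we never have to identify its characteristic polynomial, and iterating it produces the required modules directly. In the other direction, one inequality handles $q_M(\theta)<0$ and $q_M(\theta)=0$ together.

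\subsubsection{}
Several ingredients are borrowed. The computation of the underlying group is that of \cite{SS} and \cite{mosmi}. The modules whose classes make up $E$ appear, up to a shift, in \cite[Lemma 2.6]{SS}. Reading off an order from a primitive matrix is standard for stationary dimension groups \cite{DP,LM}, and Smith \cite{Sm} used it for $\qgr\big(k\langle x,y\rangle/(y^{r+1})\big)$, where the matrix comes from a Bratteli diagram. Lemma \ref{lem.descartes} is an instance of the inductive step in Descartes' rule of signs (see, e.g., \cite{Eb}). Lemma \ref{lem.doeblin} is a familiar consequence of the Perron--Frobenius theorem, which we prove by Doeblin's argument for Markov chains.

Theorem \ref{thm.main} is also treated, along with free algebras, in Sisodia's thesis \cite{Si}. We have seen only the abstract of the thesis, and our comparison is with \cite{SS}.

\section{Proof of Theorem \ref{thm.main} modulo Proposition \ref{prop.basis}}
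\label{sect.thm}

\subsection{Classes of modules are positive}

\begin{lem}
\label{lem.descartes}
There is a factorization $f(t)=(1-\theta^{-1}t)(1-\theta t)\,r(t)$ in which $r\in\bR[t]$ has non-negative coefficients and $r(0)=1$.
\end{lem}
\begin{proof}
Since $\theta$ and $\theta^{-1}$ are distinct roots of $f$, only the signs are in question. Let $h:=(1-\theta t)r$, a polynomial of degree $d-1$, and write $f_j,h_j,r_j$ for the coefficients of $f,h,r$. Expanding $h=f/(1-\theta^{-1}t)$ and $r=h/(1-\theta t)$ gives
$$
\theta^{j}h_j=\sum_{i=0}^jf_i\theta^i,
\qquad\qquad
\theta^{-j}r_j=\sum_{i=0}^jh_i\theta^{-i}.
$$
Let $j$ run from $0$ to $d-1$. The first sum never increases, because $f_i\le0$ for $0<i<d$. So once $h_j$ is negative it stays negative. The second sum therefore starts at 1, weakly rises, and then falls to its final value $h(\theta^{-1})=0$. Hence it is never negative.
\end{proof}

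\begin{prop}
\label{prop.necessary}
If $M\in\gr(A)$ and $q_M(\theta)\le0$, then $M$ is finite dimensional.
\end{prop}
\begin{proof}
As formal Laurent series,
$$
r(t)H_M(t)\;=\;\frac{q_M(t)}{(1-\theta^{-1}t)(1-\theta t)}
\;=\;q_M(t)\sum_{n\ge0}\frac{\theta^{-n-1}-\theta^{n+1}}{\theta^{-1}-\theta}\,t^n .
$$
By Lemma \ref{lem.descartes}, the coefficient of $t^n$ on the left is at least $\dim_k(M_n)$. Thus, once $n$ exceeds every exponent in $q_M$,
$$
\dim_k(M_n)\;\le\;\frac{q_M(\theta)\,\theta^{-n-1}-q_M(\theta^{-1})\,\theta^{n+1}}{\theta^{-1}-\theta}.
$$
Since $q_M(\theta)\le0$ and $\theta^{n+1}\to0$, this bound is eventually less than 1. So $M_n=0$ for $n\gg0$, and the finitely generated module $M$ is finite dimensional.
\end{proof}

\subsection{Positive elements are classes of modules}

\begin{lem}
\label{lem.doeblin}
Let $S$ be a positive square matrix and $w$ a positive row vector with $wS=w$. If $x$ is a column vector with $wx>0$, then $S^jx$ is positive for $j\gg0$.
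\end{lem}
\begin{proof}
Choose a positive column vector $v$ so small that $L:=S-vw$ is positive. Then $wL=(1-wv)w$ and $0<1-wv<1$, so $wL^j\to0$. Since $w$ and $L^j$ are positive, $L^j\to0$. From $wS^jx=wx$ we get $S^{j+1}x=LS^jx+(wx)v$, so by induction
$$
S^jx\;=\;L^jx+(wx)\big(v+Lv+\cdots+L^{j-1}v\big).
$$
The first term tends to zero, and the second is entrywise at least $(wx)v$.
\end{proof}

\begin{prop}
\label{prop.sufficient}
If $p\in R$ and $p(\theta)>0$, then $p=\ol{q_M}$ for some $M\in\gr(A)$.
\end{prop}
\begin{proof}
Use the basis $E$ of Proposition \ref{prop.basis} to write elements of $R$ as column vectors, and let $x$ be the vector of $p$. Evaluation at $\theta$ is given by the row vector $w:=(e(\theta))_{e\in E}$, which is positive because $0<\theta<1$. Thus $wx=p(\theta)>0$ and $wT=\theta^{-1}w$.

Choose $m\ge 1$ such that $T^m$ is positive. Lemma \ref{lem.doeblin}, applied to $S=(\theta T)^m$, shows that $T^nx$ is positive for some $n$. But $T^nx$ is the vector of $t^{-n}p$, so
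$$
p=\sum_{e\in E}c_e\,t^ne
$$
with positive integers $c_e$. Each $t^ne$ is of the form $t^j$ or $t^ju$. The first is $q_{A(-j)}$. The second is $q_{(A/Ax_g)(-j)}$, since $A$ is a domain and so $Ax_g\cong A(-d_g)$. Take $M$ to be the corresponding direct sum.
\end{proof}

\subsection{The proof of Theorem \ref{thm.main} modulo Proposition \ref{prop.basis}}
The classes $[A(-j)]$ generate $K_0(\gr(A))$, and the homomorphism $[M]\mapsto q_M$ sends them to the basis $\{t^j\}$ of $\bZ[t^{\pm1}]$. It is therefore an isomorphism. If $M$ is finite dimensional, then $q_M=fH_M\in(f)$; moreover $q_{k(-j)}=t^jf$. So the image of $K_0(\fdim(A))$ in $\bZ[t^{\pm1}]$ is $(f)$. The exact localization sequence
$$
K_0(\fdim(A))\to K_0(\gr(A))\to K_0(\qgr(A))\to0
$$
\cite[Theorem II.6.4]{W} now shows that $[\pi^*M]\mapsto\ol{q_M}$ is an isomorphism onto $R$. The shift acts as $t^{-1}$ because $q_{M(1)}=t^{-1}q_M$.

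By Proposition \ref{prop.necessary}, each $M\in\gr(A)$ either has $q_M(\theta)>0$ or is finite dimensional, in which case $\ol{q_M}=0$. So the positive cone maps into $R_{\ge0}$. By Proposition \ref{prop.sufficient} it maps onto $R_{\ge0}$.

If $f$ is irreducible it is the minimal polynomial of $\theta$. Evaluation at $\theta$ is then an isomorphism $R\to\bZ[\theta]$ that takes $R_{\ge0}$ onto $\bZ[\theta]\cap[0,\infty)$ and $t^{-1}$ to $\theta^{-1}$.
\hfill$\square$

\section{Proof of Proposition \ref{prop.basis}}
\label{sect.prop}

\subsection{The matrix}
Because $d_1+d_g=d$, the elements of $E$ are polynomials of degrees $0,1,\ldots,d-1$ with leading coefficients $\pm1$. They therefore form a basis of $R$.

We can rewrite (\ref{defn.f}) as $f=1-t^{d_1}u-\sum_{i=2}^gt^{d_i}$. Hence, in $R$,
\begin{equation}
\label{eq.rules}
t^{-1}\cdot1=t^{d_1-1}u+\sum_{i=2}^{g}t^{d_i-1},
\qquad
t^{-1}\cdot u=t^{d_1-1}u+\sum_{i=2}^{g-1}t^{d_i-1}.
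\end{equation}
Every summand on the right belongs to $E$, since $1\le d_i\le d_g$. Multiplication by $t^{-1}$ sends each element of $E$ other than $1$ and $u$ to an element of $E$. So the entries of $T$ are non-negative.

\subsection{Primitivity}
For $e,e'\in E$, draw an arrow $e\to e'$ if $e'$ occurs in $t^{-1}e$. We must find an $m$ such that there is a path of length $m$ from each vertex to each vertex.

Every vertex lies on one of the chains
$$
t^{d_g-1}\to\cdots\to t\to1,
\qquad\qquad
t^{d_1-1}u\to\cdots\to tu\to u .
$$
By (\ref{eq.rules}) there are arrows $1\to t^{d_i-1}$ for $2\le i\le g$, an arrow $1\to t^{d_1-1}u$, and, because $g\ge3$, an arrow $u\to t^{d_2-1}$. These give closed paths
\begin{align*}
&1\to t^{d_i-1}\to\cdots\to1 &&\text{of length $d_i$, for $2\le i\le g$, and}\\
&1\to t^{d_1-1}u\to\cdots\to u\to t^{d_2-1}\to\cdots\to1 &&\text{of length $d_1+d_2$,}
\end{align*}
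which between them visit every vertex. Their lengths have greatest common divisor 1, so there are closed paths at the vertex $1$ of every sufficiently large length. We can travel from any $e$ to $1$, follow one of these, and continue to any $e'$. Thus $T^m$ is positive for $m\gg0$.
\hfill$\square$

\subsubsection{Remark}
The fact about the roots of $f$ on which \cite{SS} relies is now a by-product. Multiplication by $t$ on $R$ has characteristic polynomial $f$, and so does $T$ because $f$ is reciprocal. The Perron--Frobenius theorem, applied to $T$, gives \cite[Proposition 1.2]{SS} for the degrees $d_1,\ldots,d_g$.

\section{Examples}

\subsection{}
If all the generators have degree one, then $E=\{1,\,1-t\}$ and
$$
T=\begin{pmatrix}g-1&g-2\\1&1\end{pmatrix}.
$$
Take $g=3$, so that $\theta=\frac12(3-\sqrt5)$, and $p=2-5t$. Then $p(\theta)>0$, and $T$ acts on the coordinates of $p$ by $(-3,5)\mapsto(-1,2)\mapsto(0,1)$. Hence $p=t^2(1-t)$ in $R$, and $p$ is the class of $(A/Ax_3)(-2)$.

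\subsection{Reducible $f$}
For the degrees $1,1,2,2$, considered in \cite{SS}, we have $f=(1+t)(1-3t+t^2)$, $E=\{1,\,t,\,1-t^2\}$, and
$$
T=\begin{pmatrix}1&1&1\\2&0&1\\1&0&1\end{pmatrix}.
$$
The non-zero element $p=1-3t+t^2$ vanishes at $\theta$. Its coordinate vector $x=(2,-3,-1)^{\sf T}$ satisfies $Tx=-x$, so no iterate of it is non-negative. Indeed, by Proposition \ref{prop.necessary}, neither $p$ nor $-p$ is the class of an object.

\end{document}
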